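\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\begin{document}

\title{Stochastic flows and zero power variation for reversible processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $\R^d$-valued function, or an antisymmetric additive functional, of an arbitrary stationary reversible Markov process. Suppose only that its paths are H\"older continuous of every order less than $H\le 1/2$. We show that $X$ obeys the calculus of a deterministic path of exponent $2H$. If $H>1/4$ and $V\in C_b^\gamma$ with $\gamma>1/(2H)$, the Wong--Zakai approximations of $dY=V(Y)\,d^\circ X$ converge to a flow of diffeomorphisms which solves the equation. Rough path theory asks for twice as many derivatives. No Gaussian structure, ellipticity or moment bound is assumed, neither threshold can be lowered, and the flow depends continuously on the law of $X$. We also prove that zero strong variation of order $2m$ implies zero odd variation of order $m$. In particular, the It\^o formula for the symmetric integral holds for all these processes when $H>1/6$.
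\end{abstract}

\textbf{MSC Classification 2020}: 60H10; 60H05; 60G17; 60J25; 60L20.

\section{Introduction}

This article develops a stochastic calculus, including differential equations, for a large class of processes which need be neither Gaussian nor semimartingales. We first recall the thresholds which govern such a calculus for deterministic paths and for Gaussian processes.

\subsection{Historical background}

Let $X$ be a deterministic $H$-H\"older path in $\R^d$. The trapezoidal rule makes an error of order $|X_t-X_s|^3$ on $[s,t]$. Hence the chain rule holds for the symmetric integral of Russo and Vallois \cite{RV} when $H>1/3$; see \cite{ER}. The equation
\begin{equation}
dY_t=V(Y_t)\,d^\circ X_t \label{sde}
\end{equation}
can be solved by Young integration when $H>1/2$ and $V\in C_b^\gamma$ with $\gamma>1/H$ \cite{L94}. Rough path theory \cite{L98,FV} removes the first restriction, once the iterated integrals of $X$ are supplied. It keeps the second, and Davie \cite{D} gave examples of non-uniqueness with $\gamma<1/H$.

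Random paths can do better. For fractional Brownian motion (fBm), the iterated integrals of the polygonal approximations converge when $H>1/4$ \cite{CQ}, and the chain rule holds when $H>1/6$ \cite{GNRV}. Russo and Viens \cite{RVi} showed that self-similarity plays no part in the second fact. For odd $m\ge3$, a Gaussian process with stationary increments and increasing concave variance $\delta^2$ has zero $m$th variation exactly when $\delta(r)=o(r^{1/(2m)})$. They also obtained the It\^o formula for $f\in C^6$ and a class of Gaussian processes with $\delta(r)=o(r^{1/6})$.

\subsection{Specific motivations}

Russo and Viens attribute the passage from $1/3$ to $1/6$ to the symmetries of the process, and ask how much of it survives outside the Gaussian class. Their non-Gaussian study concerns unweighted variations of Volterra integrals. Their It\^o formula, like that of \cite{GNRV}, rests on Gaussian regression.

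This leaves two questions. Which symmetry produces the gain of a factor two? And does the gain extend to equation (\ref{sde}), where the integrand is the unknown and depends on the whole past of $X$?

We show that time reversal of an underlying Markov process is enough. The state space of that process is arbitrary, and $X$ itself need not be Markov. Under this one structural assumption, $H$ may be replaced by $2H$ in all three deterministic conditions:
\begin{center}
\begin{tabular}{lcc}
 & deterministic path & reversible process\\ \hline
chain rule & $H>1/3$ & $H>1/6$\\
convergence of Wong--Zakai approximations & $H>1/2$ & $H>1/4$\\
flow of diffeomorphisms for $V\in C_b^\gamma$ & $\gamma>1/H$ & $\gamma>1/(2H)$
\end{tabular}
\end{center}

\subsection{Summary of results}

Processes with \emph{reversible increments} are defined in Section \ref{DEF}. They include diffusions on fractals, point values of reversible stochastic PDEs, and fBm with $H\le1/2$.

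\begin{itemize}
\item {}[\textbf{Differential equations:} Theorem \ref{Flow}]. This is the main result. For $H>1/4$ and $\gamma>1/(2H)$, the Wong--Zakai approximations of (\ref{sde}) converge, at any rate below $2H-1/2$, to a flow of diffeomorphisms of class $C^{1+\eta}$ for all $\eta<\gamma-1/(2H)$.
\begin{itemize}
\item The flow solves (\ref{sde}) from every initial point, in the sense of the symmetric integral. It is characterized by locality, symmetry under time reversal and a first order expansion.
\item For Brownian motion on a planar Sierpi\'nski carpet of walk dimension $d_w$, the condition is $\gamma>d_w/2$, where rough paths require $\gamma>d_w$.
\end{itemize}
\item {}[\textbf{Invariance principle:} Theorem \ref{Inv}]. If reversible drivers, in discrete or continuous time, converge in law with tight H\"older norms, then their flows converge. Nothing has to be checked about L\'evy areas.
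\item {}[\textbf{Odd variations and It\^o formula:} Theorem \ref{Ito}]. Zero strong variation of order $2m$ implies zero odd variation of order $m$. If the sixth variation vanishes, the It\^o formula holds. For functions of a reversible Markov process it holds for all $f\in C^3$, in any dimension.
\item {}[\textbf{Sharpness:} Section \ref{SHARP}]. None of the exponents $1/6$, $1/4$ and $1/(2H)$ can be lowered, and the spatial regularity of the flow cannot be raised. Invariance of the law of $X$ under time reversal, without the Markov structure, is not sufficient.
\end{itemize}

We do not treat the endpoint $\gamma=1/(2H)$. Nor do we allow a drift term in (\ref{sde}), since it would break the symmetry.

\subsection{Relation with other recent work}

The closest work is that of Bass, Hambly and Lyons \cite{BHL}, which followed \cite{HL}. They construct the stochastic area of reversible Markov processes, and solve differential equations driven by such processes when the $p$-variation is finite for some $p<4$. The link between reversibility and the exponent $1/4$ is thus due to them. Their equations are solved by Lyons' theorem, which requires $\gamma>1/H$. We construct no area. Instead we apply reversibility to the solution and its derivative, at every scale, and this is what halves the condition on $V$.

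For fBm, Matsuda and Perkowski \cite{MP} construct Stratonovich integrals of irregular functions by stochastic sewing. For $H\in(1/3,1/2]$, Matsuda and Mayorcas \cite{MM} prove pathwise uniqueness for (\ref{sde}) when $V$ is elliptic and $\gamma>1/H-1$, and they raise the question of the existence of a flow. Both papers use Gaussian computations. Our uniqueness statement is of a different kind from theirs, since it concerns flows and not single solutions. Locality as a requirement on rough path lifts is studied in \cite{CF}. In the diffusive regime, Deuschel, Orenshtein and Perkowski \cite{DOP} trace corrections to the L\'evy area back to irreversibility. Theorem \ref{Inv} shows that reversible drivers produce no correction even when the limit is subdiffusive and non-Gaussian.

Several of our tools are classical. Lemma \ref{LZ} is a discrete form of the decomposition of Lyons and Zheng \cite{LZ}; see \cite{DFGW} for antisymmetric functionals and \cite{NPSS} for Markov chains. Lemma \ref{Mah} uses Maharam's extension of a non-singular transformation \cite{Ma}. Estimating a flow through its two-point motion is standard \cite{Ku}, and the passage from local expansions to flows is in the spirit of \cite{D,Ba}. The new step is Proposition \ref{Apriori}, an induction on scales in the group of diffeomorphisms which loses no derivative.

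Section \ref{DEF} gives definitions and examples, and Section \ref{ODD} gives the probabilistic estimates. Odd variations and the It\^o formula are in Section \ref{VAR}, differential equations in Section \ref{SDE}, and counterexamples in Section \ref{SHARP}.

\section{Definitions\label{DEF}}

Let $\mathcal S$ be a measurable space and $Z$ the coordinate process on $\Omega=\mathcal S^{\R}$. Define the reflections $(R_a\omega)(t)=\omega(a-t)$. Let $\PP$ be a probability measure invariant under every $R_a$. For an interval $K$, let $\F_K$ be generated by the $Z_t$, $t\in K$, and the null sets. We assume that $Z$ is Markov: $\F_{(-\infty,t]}$ and $\F_{[t,\infty)}$ are conditionally independent given $Z_t$. A shift is a product of two reflections, so $Z$ is stationary. We write $[s,t]$ for the interval with endpoints $s$ and $t$, in either order.

Let $\mathbb T$ be $\R$ or a grid $h\Z$. Consider a family $F_{s,t}$ of random variables, or of jointly measurable random functions. It may be indexed by all pairs in $\mathbb T$, or only by those with prescribed values of $|t-s|$. We call it \emph{admissible} if
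\begin{equation}
F_{s,t}\text{ is }\F_{[s,t]}\text{-measurable},\qquad F_{s,t}\circ R_a=F_{a-s,a-t}\quad\text{a.s. for each }a\in\mathbb T. \label{adm}
\end{equation}
Let $X$ be a continuous $\R^d$-valued process and $X_{s,t}=X_t-X_s$. We say that $X$ has \emph{reversible increments} if $(X_{s,t})$ is admissible. We say that $X$ is \emph{reversible} if $X_t=U(Z_t)$ a.s. for a measurable $U$; it then has reversible increments. Both terms always refer to an underlying Markov process. In discrete time, the definitions are the same with $Z$ indexed by a grid.

A \emph{flow} on a space $M$ is a family of random bijections with $\varphi_{u,t}\circ\varphi_{s,u}=\varphi_{s,t}$ for all $s,u,t\in\mathbb T$. Given an admissible flow $\varphi$, a family $F$ of random functions on $M$, with values in a Euclidean space, is \emph{odd along} $\varphi$ if it is admissible and
\begin{equation}
F_{t,s}(\varphi_{s,t}(y))=-F_{s,t}(y). \label{odd}
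\end{equation}
When $M$ is a single point, this reads $F_{t,s}=-F_{s,t}$.

The \emph{symmetric integral} is the following limit in probability, uniform for $t$ in compact sets:
\[
\int_0^tY_s\,d^\circ X_s=\lim_{\eps\to0}\frac1\eps\int_0^t\frac{Y_s+Y_{s+\eps}}2\,X_{s,s+\eps}\,ds .
\]
Regularizations are averages of Riemann sums, by the identity
\begin{equation}
\frac1\eps\int_0^tf(s)\,ds=\frac1\eps\int_0^\eps\ \sum_{i\ge0:\ v+i\eps\le t}f(v+i\eps)\,dv. \label{avg}
\end{equation}
For $0<\eta<1$, we write $[f]_\eta$ for the H\"older seminorm and $\|f\|_{1+\eta}=\max(\|f\|_\infty,\|Df\|_\infty,[Df]_\eta)$. The space $C_b^{1+\eta}$ consists of the functions for which this norm is finite.

Here are some examples.
\begin{enumerate}
\item Any continuous conservative Markov process in $\R^d$ which is symmetric for a probability measure, and is started from that measure, is reversible. So is any continuous function of it. Brownian motion on a compact generalized Sierpi\'nski carpet is H\"older of every order below $1/d_w$, and $2\le d_w<3$ in the plane \cite{BB}.
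\item The stochastic heat equation on an interval, reflected at zero, is symmetric for the law of a Bessel bridge \cite{Za}. In equilibrium, its value at a point is a reversible process, H\"older of every order below $1/4$ \cite{DZ}.
\item Brownian motion has reversible increments, as the lift of Brownian motion on a circle. So does fBm with $H<1/2$, by a superposition of Ornstein--Uhlenbeck processes (compare \cite{CC}). Indeed, choose $\nu(d\lambda)=c\lambda^{-1-2H}d\lambda$ on $(0,\infty)$ so that $2\int(1-e^{-\lambda t})\,d\nu=t^{2H}$. Let $Z_t(f)$, $f\in L^2(\nu)$, be centered Gaussian with $\E[Z_s(f)Z_t(g)]=\int e^{-\lambda|t-s|}fg\,d\nu$. Its coordinates in an orthonormal basis form a reversible Markov process, and $X_{s,t}=\lim_k(Z_t-Z_s)(\one_{(1/k,\infty)})$ defines an fBm.
\end{enumerate}
Independent processes with reversible increments can be combined into a vector. All conclusions which hold almost surely or in probability remain true under any measure absolutely continuous with respect to $\PP$.

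\section{Sums of odd functionals\label{ODD}}

In this section $(M,\mu)$ is a $\sigma$-finite measure space, $2\le p<\infty$, and $L^p$ means $L^p(\PP\otimes\mu)$. Let $F$ be odd along $\varphi$ and defined for $|t-s|=\tau$, with $F_{0,\tau}\in L^p$. Fix $t_0\in\mathbb T$, and define on $\Omega\times M$
\[
t_i=t_0+i\tau,\qquad y_i=\varphi_{t_0,t_i}(y),\qquad F_i=F_{t_{i-1},t_i}(y_{i-1}),\qquad S_k=\sum_{i=1}^kF_i .
\]
Let $\mathcal P_i=\sigma(\F_{(-\infty,t_i]},y_i)$ and $\mathcal N_i=\sigma(\F_{[t_i,\infty)},y_i)$. Each of $y_{i-1}$ and $y_i$ is an $\F_{[t_{i-1},t_i]}$-measurable function of the other. Hence $\mathcal P_i$ increases, $\mathcal N_i$ decreases, and $F_i$ is measurable for both $\mathcal P_i$ and $\mathcal N_{i-1}$. Finally, put
\[
q(z,y)=\E[F_{0,\tau}(y)\mid Z_0=z],\qquad q_i=q(Z_{t_i},y_i).
\]

\begin{lemma}\label{LZ}
Suppose that the maps $\varphi_{s,t}$ preserve $\mu$. Under $\PP\otimes\mu$, the conditional expectation of $F_i$ is $q_{i-1}$ given $\mathcal P_{i-1}$, and $-q_i$ given $\mathcal N_i$. Thus in the identity
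\begin{equation}
2S_k=\sum_{i=1}^k(F_i-q_{i-1})+\sum_{i=1}^k(F_i+q_i)+q_0-q_k \label{fb}
\end{equation}
the first sum consists of forward, and the second of backward, martingale differences. Moreover
\[
\Big\|\max_{k\le N}|S_k|\Big\|_{L^p}\le C\sqrt N\,\|F_{0,\tau}\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Apply (\ref{adm}) with $R_t$ and then with $R_{2t}$. This shows that $\E[F_{t,t\pm\tau}(y)\mid Z_t]=q(Z_t,y)$ for both signs and every $t\in\mathbb T$. For each $i$, the map $(\omega,y)\mapsto(\omega,y_i)$ preserves $\PP\otimes\mu$. In the variables $(\omega,y_{i-1})$, the Markov property gives the first conditional expectation. By (\ref{odd}) we have $F_i=-F_{t_i,t_{i-1}}(y_i)$, and the Markov property in the variables $(\omega,y_i)$ gives the second. Identity (\ref{fb}) follows by telescoping.

All the $F_i$ and $q_i$ have norm at most $\|F_{0,\tau}\|_{L^p}$. The inequalities of Burkholder and Minkowski therefore bound the maxima of the two sums by $C\sqrt N\|F_{0,\tau}\|_{L^p}$. Burkholder's inequality applies to our $\sigma$-finite measure: split the space into sets of finite measure belonging to $\mathcal P_0$, respectively $\mathcal N_N$, and add the $p$th powers. Lastly, $\|\max_{k\le N}|q_k|\|_{L^p}\le(N+1)^{1/p}\|F_{0,\tau}\|_{L^p}$.
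\end{proof}

The flow of (\ref{sde}) need not preserve any measure. For the next two lemmas, $M$ is an open subset of a Euclidean space, $\mu$ has a positive continuous density, and $\varphi$ consists of $C^1$ diffeomorphisms. We write $j_{s,t}$ for the Jacobian of $\varphi_{s,t}$ relative to $\mu$.

\begin{lemma}\label{Mah}
Let $L\ge1$, and let $A$ be the set where $j_{t_0,t_i}(y)\ge1/L$ for all $i\le N$. Then
\[
\Big\|\one_A\max_{k\le N}|S_k|\Big\|_{L^p}\le CL^{1/p}\sqrt N\,\|F_{0,\tau}\|_{L^p}.
\]
\end{lemma}

\begin{proof}
On $M\times(0,\infty)$ define
\[
\hat\varphi_{s,t}(y,w)=\big(\varphi_{s,t}(y),\,w/j_{s,t}(y)\big),\qquad
\hat F_{s,t}(y,w)=F_{s,t}(y)\,\one_{\{w\le L,\ w/j_{s,t}(y)\le L\}} .
\]
Then $\hat\varphi$ is an admissible flow which preserves $\mu(dy)\,dw$. The indicator is symmetric in the initial and final values of $w$, so $\hat F$ is odd along $\hat\varphi$. Its norm is at most $L^{1/p}\|F_{0,\tau}\|_{L^p}$. On $A\times(0,1]$, the sums built from $\hat F$ are equal to the $S_k$. Now apply Lemma \ref{LZ}.
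\end{proof}

The last lemma combines all scales. Let $\mathbb T=h\Z$ and $\sigma_k=2^kh$, and consider finitely many scales $\sigma_0,\sigma_1,\dots$, all at most $1$. The \emph{blocks} of a grid interval of length $\sigma_k$ are the interval itself and those obtained from it by repeated bisection, down to length $h$. For $|t-s|=\sigma_k$ and $k\ge1$ we use the notation
\begin{equation}
u=\frac{s+t}2,\qquad y'=\varphi_{s,u}(y),\qquad y''=\varphi_{s,t}(y), \label{mid}
\end{equation}
and $\partial F_{s,t}(y)=F_{s,t}(y)-F_{s,u}(y)-F_{u,t}(y')$.

\begin{lemma}\label{Scales}
Let $F$ be odd along $\varphi$. Let $E_{s,t}=E_{t,s}$ be events with admissible indicators, such that $E_{s,t}\subset E_{s,u}\cap E_{u,t}$. Let $L\ge1$, $\alpha_0>0$ and $e_k\in L^p(\mu)$. Suppose that on $E_{s,t}$, where $|t-s|=\sigma_k$, we have $j_{v,v'}\ge1/L$ for all grid points $v,v'\in[s,t]$, and
\begin{align*}
|F_{s,t}(y)|&\le e_0(y)&&\text{if }k=0,\\
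|\partial F_{s,t}(y)|&\le L\sigma_k^{\alpha_0}\big(|F_{s,u}(y)|+|F_{u,t}(y')|\big)+e_k(y)&&\text{if }k\ge1.
\end{align*}
Then, with $C$ independent of $h$ and $k$,
\[
\|\one_{E_{s,t}}F_{s,t}\|_{L^p}\le C\sum_{l=0}^k(\sigma_k/\sigma_l)^{1/2}\|e_l\|_{L^p(\mu)} .
\]
\end{lemma}

\begin{proof}
By admissibility, $x_k=\sigma_k^{-1/2}\|\one_{E_{s,t}}F_{s,t}\|_{L^p}$ depends only on $k$. Take $s<t$. Repeated bisection writes $F_{s,t}(y)$ as the sum of $F$ over the blocks of length $h$ plus, for $l=1,\dots,k$, the sum of $\partial F$ over the blocks of length $\sigma_l$. The term of a block $[v,v']$ is evaluated at $\varphi_{s,v}(y)$. On $E_{s,t}$ we may multiply this term by $\one_{E_{v,v'}}$.

By (\ref{odd}), the families $\one_EF$ and $\one_E\partial F$ are odd along $\varphi$. After the change of variables $y\mapsto y'$ in one term, the hypothesis bounds the norm of $\one_E\partial F$ at scale $l$ by $C\sigma_l^{\alpha_0+1/2}x_{l-1}+\|e_l\|_{L^p(\mu)}$. Lemma \ref{Mah}, applied at each scale with $N=\sigma_k/\sigma_l$, gives
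\[
x_k\le C\sum_{l=0}^k\sigma_l^{-1/2}\|e_l\|_{L^p(\mu)}+C\sum_{l=1}^k\sigma_l^{\alpha_0}x_{l-1}.
\]
Since $\sum_l\sigma_l^{\alpha_0}\le(1-2^{-\alpha_0})^{-1}$, the discrete Gronwall inequality completes the proof.
\end{proof}

\section{Odd variations and the It\^o formula\label{VAR}}

\begin{theorem}\label{Ito}
Let $X$ have reversible increments, let $m>0$ be real, and assume that
\begin{equation}
Q_\eps:=\frac1\eps\int_0^T|X_{s,s+\eps}|^{2m}ds\longrightarrow0\quad\text{in probability.} \label{strong}
\end{equation}
\begin{description}
\item[(i)] Let $\Phi$ be a Borel function with $\Phi(x,x')=-\Phi(x',x)$, such that $\Phi(x,x')/|x-x'|^m$ is bounded on bounded sets. Suppose that $X$ is reversible, or that $\Phi$ depends only on $x'-x$. Then
\[
\sup_{t\le T}\Big|\frac1\eps\int_0^t\Phi(X_s,X_{s+\eps})\,ds\Big|\longrightarrow0\quad\text{in probability.}
\]
\item[(ii)] Let $m=3$. Let $f\in C^k(\R^d)$, where $k=3$ if $X$ is reversible, and $k$ is an integer larger than $3+d/2$ otherwise. Then on $[0,T]$ the following symmetric integral exists, and
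\[
f(X_t)=f(X_0)+\int_0^t\nabla f(X_s)\,d^\circ X_s .
\]
\end{description}
\end{theorem}

Condition (\ref{strong}) holds if the paths are H\"older of some order above $1/(2m)$. It also holds if $\E|X_{0,\eps}|^{2m}=o(\eps)$, which for Gaussian processes is the condition of \cite{RVi}. For a reversible process with $d=1$, part (i) covers the odd $m$th variation weighted by $g((X_s+X_{s+\eps})/2)$, for any locally bounded Borel function $g$.

\medskip
\begin{proof}
\emph{Step 1: an estimate without moments.} Let $\varphi$ be an admissible flow on $\mathbb T=\R$ which preserves a probability measure $\mu$, and let $b>0$. Let $F$ be odd along $\varphi$, with
\[
|F_{s,s+\eps}|\le G_s:=\min(|X_{s,s+\eps}|^m,\sqrt b).
\]
Suppose that $F$ and $\varphi$ are jointly measurable in all their variables. We claim that
\begin{equation}
\E\int_M\one_{\{Q_\eps\le b\}}\sup_{t\le T}\Big|\frac1\eps\int_0^tF_{s,s+\eps}(\varphi_{0,s}(y))\,ds\Big|^2\mu(dy)\le Cb. \label{leng}
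\end{equation}
For $s\in[0,T]$, let $\chi_s$ and $\chi'_s$ be the indicators of the events
\[
\int_0^{(s-\eps)^+}G_r^2\,dr\le\eps b\qquad\text{and}\qquad\int_{(s+\eps)\wedge T}^TG_r^2\,dr\le\eps b .
\]
They are measurable for $\F_{(-\infty,s]}$ and $\F_{[s+\eps,\infty)}$ respectively, and both equal $1$ on $\{Q_\eps\le b\}$. Since $G^2\le b$, we also have $\int_0^T(\chi_s+\chi'_s)G_s^2\,ds\le4\eps b$.

Use (\ref{fb}) with $\tau=\eps$ and $t_0=v\in[0,\eps)$, for the indices with $t_{k-1}\le T$. Multiply the $i$th forward difference by $\chi_{t_{i-1}}$ and the $i$th backward difference by $\chi'_{t_{i-1}}$. They remain martingale differences. As $|q|\le\sqrt b$, Doob's inequality gives
\[
\Big\|\one_{\{Q_\eps\le b\}}\max_k|S_k|\Big\|_{L^2}^2\le Cb+C\sum_{i\ge0:\,t_i\le T}\E\big[(\chi_{t_i}+\chi'_{t_i})G_{t_i}^2\big].
\]
Replacing $y$ by $\varphi_{0,v}(y)$ does not change this norm. Averaging over $v$ and using (\ref{avg}) proves (\ref{leng}).

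\step{Step 2: proof of (i).} Let $M$ be a point. If $X$ is reversible, take
\[
F_{s,t}=\Phi(X_s,X_t)\,\one_{\{|X_{s,t}|^m\le\sqrt b\}}\,\one_{\{|X_s|,|X_t|\le L\}},\qquad b\le1 .
\]
If $\Phi$ depends only on the increment, omit the last indicator. Step 1 applies to $F$ divided by a constant $C_L$. Since $X$ is continuous, the first indicator equals $1$ along the whole path with probability tending to $1$. For $\lambda>0$, the probability that the supremum in (i) exceeds $\lambda$ therefore has upper limit at most
\[
\PP\Big(\sup_{[0,T+1]}|X|>L\Big)+CC_L^2\,b/\lambda^2 .
\]
Let $b\to0$ and then $L\to\infty$.

\step{Step 3: proof of (ii).} The function
\[
\Phi_f(x,x')=f(x')-f(x)-\tfrac12\big(\nabla f(x)+\nabla f(x')\big)\cdot(x'-x)
\]
is antisymmetric, and for $f\in C^3$ it is $O(|x-x'|^3)$ on bounded sets. Also, $\eps^{-1}\int_0^t(f(X_{s+\eps})-f(X_s))\,ds$ converges uniformly to $f(X_t)-f(X_0)$. So it suffices to obtain the conclusion of (i) for $\Phi_f$. This has been done when $X$ is reversible.

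In general, localization lets us assume that $f$ is periodic. Let $M$ be the corresponding torus, with normalized Lebesgue measure, and put
\[
\varphi_{s,t}(y)=y+X_{s,t},\qquad F_{s,t}(y)=\Phi_f(y,y+X_{s,t})\,\one_{\{|X_{s,t}|^3\le\sqrt b\}} .
\]
Differentiating $F$ in $y$ amounts to differentiating $f$. Hence (\ref{leng}) holds for all $y$-derivatives of order at most $k-3$. Since $k-3>d/2$, the Sobolev embedding replaces the integral over $M$ by a supremum. Take $y=X_0$ and finish as in Step 2.
\end{proof}

\section{Stochastic differential equations\label{SDE}}

Throughout this section we assume the following.
\begin{description}
\item[(H)] $X$ has reversible increments, and its paths are a.s. locally H\"older continuous of every order less than $H$, where $1/4<H\le1/2$.
\end{description}
Let $V:\R^n\to\R^{n\times d}$ belong to $C_b^\gamma$, where $1/(2H)<\gamma<2$. Smoother coefficients are covered by lowering $\gamma$. Let $X^h$ be the polygonal interpolation of $X$ on $h\Z$. The \emph{Wong--Zakai flow} $\psi^h$ is the flow of the ordinary equation $\dot y=V(y)\dot X^h$.

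\begin{theorem}\label{Flow}
Assume \emph{(H)}, and suppose first that $V$ has compact support. There is an admissible flow $(\varphi_{s,t})_{s,t\in\R}$ of $C^1$ diffeomorphisms of $\R^n$ with the following properties, for all $T>0$, $\alpha<H$, $0<\eta<\gamma-1/(2H)$ and $\kappa<2H-1/2$.
\begin{description}
\item[(i)] Almost surely, for all $s,t\in[-T,T]$,
\[
\|\varphi_{s,t}-\id\|_{1+\eta}\le C(\omega)|t-s|^\alpha,\qquad\|\varphi_{s,t}-\id-VX_{s,t}\|_\infty\le C(\omega)|t-s|^{2\alpha}.
\]
\item[(ii)] As $h\to0$,
\[
\sup_{s,t\in[-T,T]}\Big(\|\psi^h_{s,t}-\varphi_{s,t}\|_{1+\eta}+h^{-\kappa}\|\psi^h_{s,t}-\varphi_{s,t}\|_\infty\Big)\longrightarrow0\quad\text{in probability.}
\]
\item[(iii)] For every $y$, the process $Y_t=\varphi_{0,t}(y)$ satisfies $Y_t=y+\int_0^tV(Y_s)\,d^\circ X_s$. The limit defining the integral is uniform in $y$.
\item[(iv)] Let $\tilde\varphi$ be an admissible flow of $C^1$ diffeomorphisms, equal to the identity outside a fixed ball. Suppose that for some $\epsilon>0$, almost surely on each bounded time interval,
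\[
\|D\tilde\varphi_{s,t}-I\|_\infty=O(|t-s|^\epsilon),\qquad\|\tilde\varphi_{s,t}-\id-VX_{s,t}\|_\infty=O(|t-s|^{1/2+\epsilon}).
\]
Then $\tilde\varphi=\varphi$ almost surely.
\end{description}
For general $V\in C_b^\gamma$, there is an admissible flow of diffeomorphisms for which \emph{(i)--(iii)} hold on every bounded set of initial points.
\end{theorem}

The proof rests on an a priori bound for $\psi^h$ and a comparison of two flows. We first fix some notation. It suffices to treat integer $T$ and $\alpha$ close to $H$, so we assume
\[
1/4<\alpha<\alpha'<H,\qquad\alpha(\gamma-\eta)>1/2 .
\]
Put $\beta=\gamma-1$. Until further notice, $V$ is supported in the ball $B$ of radius $\rho\ge1$ centered at $0$. Constants may depend on the dimensions, the exponents, $T$, $\rho$ and a bound for $\|V\|_\gamma$. They never depend on $h$ or on the law of $X$.

Let $e^{Vx}$ be the time one map of the vector field $Vx$, for $x\in\R^d$. For neighboring grid points we have $\psi^h_{s,t}=e^{VX_{s,t}}$, so $\psi^h$ is admissible on $h\Z$. For $|x|\le1$, Gronwall's lemma gives
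\begin{equation}
\|e^{Vx}-\id\|_{\gamma}\le C|x|,\quad\|e^{Vx}-\id-Vx\|_\infty\le C|x|^2,\quad\|De^{Vx}-I-DVx\|_\infty\le C|x|^\gamma. \label{cell}
\end{equation}
By the chain rule,
\begin{equation}
\|f_N\circ\dots\circ f_1-\id\|_{1+\eta}\le Se^{2S},\qquad\text{where }S=\sum_i\|f_i-\id\|_{1+\eta}. \label{comp}
\end{equation}
We pass from integrals to uniform bounds in two ways. If $f$ is $L$-Lipschitz on $\R^n$, then $|f|\ge|f(y)|/2$ within distance $|f(y)|/(2L)$ of $y$, and so
\begin{equation}
\|f\|_\infty^{p+n}\le CL^n\int|f|^p\,dy. \label{lip}
\end{equation}
If $f$ is continuous with compact support and $\eta+n/p<1$, the fractional Morrey inequality (\cite[Theorem 8.2]{DPV} and scaling) states that
\begin{equation}
[f]_\eta^p\le C_{n,p,\eta}\iint\frac{|f(y)-f(z)|^p}{|y-z|^{2n+\eta p}}\,dy\,dz. \label{morrey}
\end{equation}
Finally, an \emph{aligned block} is an interval $[i\sigma_k,(i+1)\sigma_k]$ with $i\in\Z$ and $\sigma_k=2^kh$. Every grid interval is a union of non-overlapping aligned blocks, with at most two of each length.

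\subsection{The a priori bound}

For $\sigma>0$ and a flow $\varphi$, define the events
\begin{align*}
\Omega_\sigma&=\big\{|X_{s,t}|\le|t-s|^{\alpha'}\text{ for all }s,t\in[-T-1,T+1]\text{ with }|t-s|\le\sigma\big\},\\
\Gamma_\sigma(\varphi)&=\big\{\|\varphi_{s,t}-\id\|_{1+\eta}\le|t-s|^{\alpha}\text{ for all }s,t\in[-T,T]\text{ with }|t-s|\le\sigma\big\}.
\end{align*}
By (H), the events $\Omega_\sigma$ increase to an event of probability one as $\sigma$ decreases to $0$.

\begin{proposition}\label{Apriori}
There is $\sigma_*\in(0,1)$ such that, for all large $p$ and all $h\le\sigma\le\sigma_*$,
\[
\PP\big(\Omega_\sigma\setminus\Gamma_\sigma(\psi^h)\big)\le C_p\,\rho^{\eta p+n}\,\sigma^{(1/2-\alpha')p-1}.
\]
Here $\sigma_*$ and $C_p$ do not depend on $\rho$.
\end{proposition}

The idea is as follows. Control at smaller scales bounds the flow on an interval of length $\sigma$ by $\sigma^\alpha$, but with a worse constant. This crude bound is enough to show that the error of the trapezoidal rule is only about $\sigma^{1/2}$. The flow is then of the same size as the increment of $X$, which restores the constant.

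\medskip
\begin{proof}
\emph{Step 0: setup.} No constant in this proof depends on $\rho$. Write $\psi=\psi^h$ and $c_0=(1-2^{-\alpha})/100$. Call an interval $[s,t]$ \emph{good} if $\|\psi_{s,t}-\id\|_{1+\eta}\le c_0|t-s|^\alpha$ for both orderings of its endpoints. We take $\sigma_*$ small. Then (\ref{cell}) shows that a grid interval of length $h$ is good whenever the increment of $X$ over it is at most $h^{\alpha'}$. So is each of its subintervals, since $X^h$ moves by at most $lh^{\alpha'-1}\le l^{\alpha'}$ in time $l\le h$.

For grid points with $|t-s|=\sigma_k\le\sigma_*$, let $E_{s,t}$ be the event that
\begin{itemize}
\item $|X_{v,v'}|\le|v-v'|^{\alpha'}$ for every block $[v,v']$ of $[s,t]$, and
\item every block of $[s,t]$ other than $[s,t]$ itself is good.
\end{itemize}
These events are symmetric, have admissible indicators, and satisfy $E_{s,t}\subset E_{s,u}\cap E_{u,t}$. For $k\ge1$, a grid subinterval of $[s,t]$ is a union of proper blocks of $[s,t]$, with at most two of each length. So (\ref{comp}) shows that on $E_{s,t}$
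\begin{equation}
\|\psi_{v,v'}-\id\|_{1+\eta}\le\sigma_k^\alpha\qquad\text{for all grid points }v,v'\in[s,t]. \label{crude}
\end{equation}
This holds for $k=0$ as well.

For an invertible matrix $J$, put $\ell(J)=\frac12(J-J^{-1})$. Then $\ell(J^{-1})=-\ell(J)$, and the derivative of $\ell$ at $I$ is the identity. For small $\sigma_*$, all the maps in (\ref{crude}) are $2$-Lipschitz, and their derivatives lie in a ball around $I$ on which
\begin{equation}
|J-\tilde J|\le2|\ell(J)-\ell(\tilde J)|,\qquad|J^{-1}-\tilde J^{-1}|\le2|J-\tilde J|. \label{ell}
\end{equation}

\step{Step 1: an odd remainder.} The function $g=(V,DV)$ is bounded and $\beta$-H\"older. Define
\[
c_{s,t}(y)=\Big(\psi_{s,t}(y)-y,\ \ell\big(D\psi_{s,t}(y)\big)\Big)-\frac12\Big(g(y)+g\big(\psi_{s,t}(y)\big)\Big)X_{s,t}.
\]
It vanishes outside $B$. Since $D\psi_{t,s}(\psi_{s,t}(y))=D\psi_{s,t}(y)^{-1}$, it is odd along $\psi$.

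Use the notation (\ref{mid}) for $\psi$, and put $J_1=D\psi_{s,u}(y)$ and $J_2=D\psi_{u,t}(y')$. Then $D\psi_{s,t}(y)=J_2J_1$, and expanding gives
\begin{align}
\partial c_{s,t}(y)&=\big(0,\Pi(y)\big)-\tfrac12\big(g(y'')-g(y')\big)X_{s,u}+\tfrac12\big(g(y')-g(y)\big)X_{u,t},\label{dc}\\
\Pi(y)&=\tfrac12(J_2-I)(J_1-I)-\tfrac12(J_1^{-1}-I)(J_2^{-1}-I).\nonumber
\end{align}
No second derivative of $V$ or of $\psi$ appears here.

\step{Step 2: the two-point motion.} Let $M=\{(y,z)\in\R^{2n}:y\ne z\}$, $r=|y-z|$ and $\mu=r^{-2n-\eta p}\,dy\,dz$. The family
\[
F_{s,t}(y,z)=c_{s,t}(y)-c_{s,t}(z)
\]
is odd along the flow $\psi\times\psi$ on $M$. On $E_{s,t}$, the maps in (\ref{crude}) and their inverses are $2$-Lipschitz, so the Jacobians of $\psi\times\psi$ relative to $\mu$ are at least $2^{-4n-\eta p}$. We check the other hypotheses of Lemma \ref{Scales} with $\alpha_0=\alpha$ and
\[
e_k(y,z)=C\sigma_k^\alpha\,\min(r,\sigma_k^\alpha)^\beta\,\one_{\{y\in B\text{ or }z\in B\}} .
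\]
If neither point is in $B$, then $F$ and $\partial F$ vanish, so we may ignore the indicator.

For $k=0$, (\ref{cell}) gives $\|c_{s,t}\|_\infty\le Ch^{\alpha\gamma}$ and $[c_{s,t}]_\beta\le Ch^\alpha$. Hence $|F_{s,t}|\le e_0$.

For $k\ge1$, subtract (\ref{dc}) at $z$ from (\ref{dc}) at $y$. Each increment of $g$ in (\ref{dc}) has size at most $C\sigma_k^{\alpha\beta}$, and it changes by at most $Cr^\beta$ when $y$ is replaced by $z$. These terms therefore contribute at most $e_k$. Let $\tilde J_1,\tilde J_2$ be the matrices attached to $z$. By (\ref{crude}) and (\ref{ell}),
\[
|\Pi(y)-\Pi(z)|\le C\sigma_k^\alpha\big(|J_1-\tilde J_1|+|J_2-\tilde J_2|\big).
\]
By (\ref{ell}) and the definition of $c$,
\[
|J_1-\tilde J_1|+|J_2-\tilde J_2|\le2|F_{s,u}(y,z)|+2|F_{u,t}(y',z')|+C\sigma_k^\alpha\min(r,1)^\beta .
\]
As $\sigma_k^\alpha\min(r,1)^\beta\le\min(r,\sigma_k^\alpha)^\beta$, we obtain the required bound
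\[
|\partial F_{s,t}(y,z)|\le C\sigma_k^\alpha\big(|F_{s,u}(y,z)|+|F_{u,t}(y',z')|\big)+e_k(y,z).
\]

Take $p$ so large that $\theta:=\alpha(\gamma-\eta-n/p)>1/2$. Since $\alpha<1/2$, this implies $\eta+n/p<\beta$. Integration in polar coordinates then gives $\|e_k\|_{L^p(\mu)}\le C\rho^{n/p}\sigma_k^\theta$. Because $\theta>1/2$, the sum in Lemma \ref{Scales} is dominated by its last term, and
\begin{equation}
\|\one_{E_{s,t}}F_{s,t}\|_{L^p}\le C\rho^{n/p}\sigma_k^{\theta}\le C\rho^{n/p}\sigma_k^{1/2}. \label{gain}
\end{equation}

\step{Step 3: closing the induction.} Since $c_{s,t}$ vanishes outside $B$, we have $\|c_{s,t}\|_\infty\le(2\rho)^\eta[c_{s,t}]_\eta$. By (\ref{morrey}), (\ref{gain}) and Chebyshev's inequality,
\begin{equation}
\PP\big(E_{s,t}\cap\{\|c_{s,t}\|_\infty+[c_{s,t}]_\eta>\sigma_k^{\alpha'}\}\big)\le C\rho^{\eta p+n}\sigma_k^{(1/2-\alpha')p}. \label{bad}
\end{equation}
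On the rest of $E_{s,t}$, the definition of $c$ and (\ref{ell}) give $\|\psi_{s,t}-\id\|_{1+\eta}\le C\sigma_k^{\alpha'}$, with $C$ independent of $p$. This is at most $c_0\sigma_k^\alpha$ if $\sigma_*$ is small. The same holds with $s$ and $t$ exchanged. So the probability that $E_{s,t}$ occurs and $[s,t]$ is not good is at most twice the right side of (\ref{bad}).

Suppose that $\Omega_\sigma$ occurs and that some aligned block in $[-T,T]$ of length at most $\sigma$ is not good. For a shortest such block $[s,t]$, the event $E_{s,t}$ occurs. There are at most $2T/\sigma_k$ aligned blocks of length $\sigma_k$. Summing (\ref{bad}) shows that this situation has probability at most the bound in the proposition.

In the remaining part of $\Omega_\sigma$, any $[s,t]\subset[-T,T]$ of length at most $\sigma$ is a union of good intervals: at most two aligned blocks of each length, and at most two pieces of grid intervals of length $h$. Then (\ref{comp}) applies with $S\le|t-s|^\alpha/25$, and $\Gamma_\sigma(\psi)$ occurs.
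\end{proof}

\subsection{Comparison of two flows}

In deterministic arguments, errors made on single steps of length $h$ must be $o(h)$ to be negligible. For admissible flows, any power of $h$ above $1/2$ is enough.

\begin{proposition}\label{Compare}
Let $\varphi$ and $\psi$ be admissible flows of $C^1$ diffeomorphisms on $h\Z$, equal to the identity outside $B$. Let $0<\alpha_0<1$, $0<\kappa<\lambda$, and $h\le\sigma$ with $\sigma^{\alpha_0}\le1/2$. Let $A$ be the event that, for all grid points $s,t\in[-T,T]$,
\begin{equation}
\begin{aligned}
\|D\varphi_{s,t}-I\|_\infty,\ \|D\psi_{s,t}-I\|_\infty&\le|t-s|^{\alpha_0}&&\text{if }|t-s|\le\sigma,\\
\|\psi_{s,t}-\varphi_{s,t}\|_\infty&\le h^{1/2+\lambda}&&\text{if }|t-s|=h.
\end{aligned}\label{hypA}
\end{equation}
Then on $A$, outside an event of probability at most $Ch$, we have for all grid points $s,t\in[-T,T]$
\[
\|\psi_{s,t}-\varphi_{s,t}\|_\infty\le\exp(C\sigma^{\alpha_0-1})\,|t-s|^{1/2}h^\kappa .
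\]
\end{proposition}

\begin{proof}
\emph{Step 1: the odd part of the difference.} Put $\Delta_{s,t}=\psi_{s,t}-\varphi_{s,t}$ and
\[
F_{s,t}(y)=\tfrac12\big(\Delta_{s,t}(y)-\Delta_{t,s}(\varphi_{s,t}(y))\big).
\]
This family is odd along $\varphi$. For $|t-s|=\sigma_k\le\sigma$, let $E_{s,t}$ be the event that (\ref{hypA}) holds for all pairs of grid points of $[s,t]$. We work on this event, with the notation (\ref{mid}). The identity
\[
\Delta_{s,t}(y)+\Delta_{t,s}(\varphi_{s,t}(y))=(\psi_{t,s}-\id)(\varphi_{s,t}(y))-(\psi_{t,s}-\id)(\psi_{s,t}(y))
\]
shows that $|\Delta_{s,t}-F_{s,t}|\le\frac12|\Delta_{s,t}|$. Hence $|\Delta_{s,t}|\le2|F_{s,t}|$. Next,
\[
\partial\Delta_{s,t}(y)=(\psi_{u,t}-\id)(\psi_{s,u}(y))-(\psi_{u,t}-\id)(\varphi_{s,u}(y)),
\]
so $|\partial\Delta_{s,t}(y)|\le2\sigma_k^{\alpha_0}|F_{s,u}(y)|$. In the same way,
\[
|\partial\Delta_{t,s}(y'')|\le2\sigma_k^{\alpha_0}|F_{t,u}(y'')|=2\sigma_k^{\alpha_0}|F_{u,t}(y')| .
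\]
Since $2\,\partial F_{s,t}(y)=\partial\Delta_{s,t}(y)-\partial\Delta_{t,s}(y'')$, Lemma \ref{Scales} applies on $\R^n$ with Lebesgue measure, $e_0=h^{1/2+\lambda}\one_B$, and $e_k=0$ for $k\ge1$. It gives
\[
\|\one_{E_{s,t}}\Delta_{s,t}\|_{L^p}\le C\sigma_k^{1/2}h^\lambda .
\]

\step{Step 2: uniform bounds.} On $E_{s,t}$ the function $\Delta_{s,t}$ is $1$-Lipschitz. By (\ref{lip}), and because $\sigma_k\ge h$,
\[
\PP\big(E_{s,t}\cap\{\|\Delta_{s,t}\|_\infty>\sigma_k^{1/2}h^\kappa\}\big)\le Ch^{(\lambda-\kappa)p-n(\kappa+1/2)}\le Ch^2
\]
for large $p$. There are at most $C/h$ aligned blocks in $[-T,T]$. So on $A$, outside an event of probability $Ch$, we have $\|\Delta\|_\infty\le|K|^{1/2}h^\kappa$ on every such block $K$ of length at most $\sigma$, in both directions.

Split a grid interval $[s,t]$ into such blocks. Each length is used at most twice, except for the largest permitted length, which is used at most $2|t-s|/\sigma$ times. Thus $\sum|K|^{\alpha_0}\le C\sigma^{\alpha_0-1}$ and $\sum|K|^{1/2}\le C\sigma^{-1/2}|t-s|^{1/2}$. Replacing $\varphi$ by $\psi$ one block at a time gives
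\[
\|\Delta_{s,t}\|_\infty\le\exp\Big(\sum|K|^{\alpha_0}\Big)\sum|K|^{1/2}h^\kappa .
\]
The factor $C\sigma^{-1/2}$ can be absorbed in the exponential.
\end{proof}

\subsection{Construction of the flow}

Write $\dist(\varphi,\psi)=\sup_{s,t\in[-T,T]}\|\varphi_{s,t}-\psi_{s,t}\|_\infty$. On $\Gamma_\sigma(\varphi)$, the maps $\varphi_{s,t}$ with $s,t\in[-T,T]$ have Lipschitz constant at most $\exp(C\sigma^{\alpha-1})$. If $h\le\sigma$ and $s',t'\in[-T,T]$ are within $h$ of $s,t$, it follows that
\begin{equation}
\|\varphi_{s,t}-\varphi_{s',t'}\|_\infty\le2\exp(C\sigma^{\alpha-1})h^\alpha . \label{offgrid}
\end{equation}
Since $\alpha>2\alpha-1/2$, this error will be negligible.

\medskip
\begin{proof}[Proof of Theorem \ref{Flow}]
\emph{Step 1: halving the mesh.} Put $\sigma=\sigma(h)=1/\log(1/h)$. Then $\exp(C\sigma^{\alpha-1})$ grows more slowly than any power of $1/h$. Both $\psi^h$ and $\psi^{h/2}$ are admissible on $h\Z$. On $\Omega_\sigma$ they differ by at most $Ch^{2\alpha'}$ over one step of length $h$, by (\ref{cell}).

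Apply Proposition \ref{Apriori} to both flows, with $p$ large. Then apply Proposition \ref{Compare} with $\alpha_0=\alpha$ and $2\alpha-1/2<\kappa<\lambda<2\alpha'-1/2$. For small $h$ we find that on $\Omega_{\sigma(h)}$, outside an event of probability at most $C\sigma(h)^2$,
\begin{equation}
\|\psi^h_{s,t}-\psi^{h/2}_{s,t}\|_\infty\le|t-s|^{1/2}h^{2\alpha-1/2}\qquad\text{for all }s,t\in h\Z\cap[-T,T], \label{half}
\end{equation}
and also, by (\ref{offgrid}), $\dist(\psi^h,\psi^{h/2})\le Ch^{2\alpha-1/2}$. Now $\sum_{k\ge0}\sigma(2^{-k}h)^2\le C\sigma(h)$, and the events $\Omega_{\sigma(2^{-k}h)}$ increase with $k$. Therefore
\begin{equation}
\PP\Big(\sup_{k\ge0}\dist(\psi^h,\psi^{2^{-k}h})>Ch^{2\alpha-1/2}\Big)\le\PP(\Omega_{\sigma(h)}^c)+C\sigma(h). \label{cauchy}
\end{equation}
It follows that $\psi^{2^{-N}}$ converges almost surely for $\dist$, for every $T$. The limit $\varphi$ is jointly continuous, has the flow property, and is the identity outside $B$.

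\step{Step 2: proof of (i).} The inequalities defining $\Gamma_\sigma$ are preserved by uniform limits. By Fatou's lemma and Proposition \ref{Apriori}, $\PP(\Omega_\sigma\setminus\Gamma_\sigma(\varphi))\le C\sigma^2$. So almost surely $\Gamma_\sigma(\varphi)$ occurs for some $\sigma>0$. With (\ref{comp}), this gives the first bound in (i). In particular, $\varphi_{s,t}$ and its inverse $\varphi_{t,s}$ are of class $C^{1+\eta}$.

Put $w_{s,t}=\varphi_{s,t}-\id-VX_{s,t}$. By the Borel--Cantelli lemma, (\ref{half}) holds a.s. for $h=2^{-N}$ and all large $N$. Let $[s,t]$ be a dyadic interval of length $2^{-N}$. Sum (\ref{half}) over the dyadic meshes $h\le2^{-N}$ and use (\ref{cell}). This gives $\|w_{s,t}\|_\infty\le C(\omega)|t-s|^{2\alpha}$; the finitely many remaining dyadic intervals only affect the constant.

If $s$ and $t$ are any dyadic rationals, split $[s,t]$ into consecutive dyadic intervals $[t_i,t_{i+1}]$, with at most two of each length. Then
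\[
w_{s,t}=\sum_i\Big(w_{t_i,t_{i+1}}\circ\varphi_{s,t_i}+(V\circ\varphi_{s,t_i}-V)X_{t_i,t_{i+1}}\Big).
\]
The $i$th term is at most $C(\omega)|t-s|^\alpha|t_{i+1}-t_i|^\alpha$. Summing gives the second bound in (i), which extends to all $s,t$ by continuity.

\step{Step 3: admissibility.} When $s,t,a$ are dyadic rationals, $\psi^{2^{-N}}$ satisfies (\ref{adm}) for large $N$, and hence so does $\varphi$. Measurability for general $s,t$ follows by approximating $[s,t]$ from inside.

To extend the reflection identity, it suffices to show that $\varphi_{s,t}(y)\circ R_a$ is continuous in probability in $(s,t,a)$. This is true of $\psi^h_{s,t}(y)\circ R_a$, which is locally a continuous function of $s$, $t$ and finitely many increments $X_{a-v,a-v'}$. Since $R_a$ preserves $\PP$, the convergence in probability along $h=2^{-N}$ is uniform in $a$ and locally uniform in $(s,t)$. The continuity therefore passes to the limit.

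\step{Step 4: proof of (ii) and (iv).} Fix a small $\sigma$. Apply Proposition \ref{Compare} to $\varphi$ and $\psi^h$, with $\alpha_0=\alpha$ and any positive $\lambda<2\alpha-1/2$. By (i) and (\ref{cell}), these flows differ by at most $C(\omega)h^{2\alpha}$ over one step. Hence
\[
\liminf_{h\to0}\PP\big(A\cap\Gamma_\sigma(\varphi)\cap\Gamma_\sigma(\psi^h)\big)\ge\PP(\Omega_\sigma)-C\sigma^2 .
\]
Use (\ref{offgrid}), and let $h\to0$ and then $\sigma\to0$. We obtain $h^{-\kappa}\dist(\psi^h,\varphi)\to0$ in probability for every $\kappa<2\alpha-1/2$. By Proposition \ref{Apriori} and (\ref{comp}), $\sup_{s,t}\|\psi^h_{s,t}-\id\|_{1+\eta}$ is bounded in probability as $h\to0$. Interpolation gives convergence in $\|\cdot\|_{1+\eta'}$ for $\eta'<\eta$. Since $\alpha$ and $\eta$ may be taken arbitrarily close to their upper limits, (ii) follows.

For (iv), enlarge $B$ if necessary. Apply Proposition \ref{Compare} to $\varphi$ and $\tilde\varphi$, with $\alpha_0<\min(\alpha,\epsilon)$ and $\lambda<\min(2\alpha-1/2,\epsilon)$. Then $\PP(A)$ tends to $1$ as $h=2^{-N}\to0$ and then $\sigma\to0$. So the two flows agree a.s. at dyadic times. The assumed bounds make $\tilde\varphi$ continuous in $(s,t)$, so they agree at all times.

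\step{Step 5: proof of (iii).} The family
\[
F_{s,t}(y)=\varphi_{s,t}(y)-y-\tfrac12\big(V(y)+V(\varphi_{s,t}(y))\big)X_{s,t}
\]
is odd along $\varphi$ and vanishes outside $B$. Since $\eps^{-1}\int_0^t(Y_{s+\eps}-Y_s)\,ds\to Y_t-y$ uniformly, we must show that $\|S_\eps\|_\infty\to0$ in probability, where
\[
S_\eps(y)=\sup_{0\le t\le T}\Big|\frac1\eps\int_0^tF_{s,s+\eps}(\varphi_{0,s}(y))\,ds\Big| .
\]
Let $A_L$ be the event that, for all $s,t\in[0,T+1]$, the map $\varphi_{s,t}$ is $L$-Lipschitz, $|X_{s,t}|\le L$, and $\|F_{s,t}\|_\infty\le L|t-s|^{2\alpha}$. By (i), $\PP(A_L)\to1$ as $L\to\infty$.

Fix $\theta\in(1/2,2\alpha)$. On $A_L$ and for small $\eps$, we may replace $F$ by $F\one_{\{|F|\le\eps^\theta\}}$. This family is odd and has $L^p$ norm at most $C\eps^\theta$. All Jacobians are at least $L^{-n}$ on $A_L$. Apply Lemma \ref{Mah} with $\tau=\eps$ and $t_0=v$, after the change of variables $y\mapsto\varphi_{0,v}(y)$, and average over $v$ by (\ref{avg}). This gives $\|\one_{A_L}S_\eps\|_{L^p}\le C_L\eps^{\theta-1/2}$. On $A_L$ the function $S_\eps$ is $(C_L/\eps)$-Lipschitz, so by (\ref{lip})
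\[
\E\big[\one_{A_L}\|S_\eps\|_\infty^{p+n}\big]\le C_L\,\eps^{(\theta-1/2)p-n}.
\]
For large $p$ this tends to $0$.

\step{Step 6: bounded coefficients.} Let $\zeta$ be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. The fields $V^\rho=\zeta(\cdot/\rho)V$ are bounded in $C_b^\gamma$ uniformly in $\rho\ge1$. Apply Proposition \ref{Apriori} to $V^\rho$, with $\sigma=\rho^{-1/2}$, an exponent $\eta<(1/2-\alpha')/2$, and $p$ large. The probability of $\Gamma_\sigma$ tends to $1$ as $\rho\to\infty$, uniformly in $h\le\sigma$.

On $\Gamma_\sigma$, no trajectory moves by more than $C\sigma^{\alpha-1}\le C\rho^{1/2}$ during $[-T,T]$. For large $\rho$, trajectories started in the ball of radius $\rho/4$ therefore stay where $V^\rho=V$. On that ball the Wong--Zakai flows of $V$ and $V^\rho$ then coincide. Consequently $\psi^h$ converges in probability, locally uniformly, to a flow $\varphi$. With probability tending to $1$ as $\rho\to\infty$, this flow agrees on that ball with the flow of $V^\rho$, and its trajectories stay where $V^\rho=V$. Admissibility and the local forms of (i)--(iii) follow.
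\end{proof}

\subsection{An invariance principle}

For $H\le1/2$, the solution of (\ref{sde}) is not a continuous function of the driving path in H\"older norm. However, estimate (\ref{cauchy}) involves the law of $X$ only through $\PP(\Omega_\sigma^c)$. This restores continuity within the reversible class.

\begin{theorem}\label{Inv}
Let $X$ satisfy \emph{(H)}. Suppose either that all the processes $X^j$, $j\ge1$, satisfy \emph{(H)}, or that $X^j$ is the polygonal interpolation of a process with reversible increments on $h_j\Z$, where $h_j\to0$. The underlying Markov process may depend on $j$, and all these processes are normalized to vanish at time $0$. Assume that $X^j\to X$ in finite-dimensional distributions, and that their $\alpha$-H\"older seminorms on $[-T,T]$ are tight for all $\alpha<H$ and all $T$.

Let $V^j\to V$ uniformly, with a common compact support and a common bound in $C_b^\gamma$. Let $\varphi^j$ be the flow of $V^j$ driven by $X^j$. Then $(X^j,\varphi^j)\to(X,\varphi)$ in law, for the topology of locally uniform convergence.
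\end{theorem}

\begin{proof}
The constants in (\ref{cauchy}) do not depend on $j$, and by tightness $\PP(\Omega_\sigma^c)\to0$ uniformly in $j$. Propositions \ref{Apriori} and \ref{Compare} use only the Markov property and the reflections of the grid. So in discrete time, (\ref{cauchy}) remains valid for those $k$ such that $2^{-k}h$ is a multiple of $h_j$.

Fix a small $\delta>0$. In continuous time put $\delta_j=\delta$. In discrete time, let $\delta_j\in(\delta/2,\delta]$ be $h_j$ times a power of $2$. Let $\psi^{(j)}$ be the Wong--Zakai flow of $(V^j,X^j)$ with mesh $\delta_j$. By (\ref{cauchy}),
\[
\lim_{\delta\to0}\limsup_{j\to\infty}\PP\big(\dist(\varphi^j,\psi^{(j)})>C\delta^{2\alpha-1/2}\big)=0 .
\]
Every subsequence has a further subsequence along which $\delta_j\to\delta'\in[\delta/2,\delta]$. The hypotheses imply that $X^j\to X$ in law, locally uniformly. By continuous dependence for ordinary equations, $(X^j,\psi^{(j)})\to(X,\psi^{\delta'})$ in law along that subsequence. Finally, $\psi^{\delta'}\to\varphi$ in probability as $\delta'\to0$, by Theorem \ref{Flow}(ii).
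\end{proof}

\section{Sharpness\label{SHARP}}

We begin with the condition on $V$ and the spatial regularity of the flow.

\begin{proposition}
Let $1/4<H\le1/2$ and $1<\gamma<2$. There are a reversible process $X$ in $\R^2$ satisfying \emph{(H)} and a coefficient $V\in C_b^\gamma$ with the following property. If $\psi^h_{0,1}$ converges in probability, locally uniformly, then with positive probability its limit is not locally of class $C^\nu$ for any $\nu>1+\gamma-1/(2H)$. In particular, if $\gamma<1/(2H)$, the limit is not even locally Lipschitz.
\end{proposition}

\begin{proof}
Let $r_k=2^{-k}$ and $N_k=\lceil k^{-2}r_k^{-1/(2H)}\rceil$. Define a curve $U$ on $[0,\pi]$ as follows. For $k=1,2,\dots$ in turn, it runs $N_k$ times counterclockwise around the square $[0,r_k]^2$, starting at the origin. Each turn is made at constant speed and takes time $c\,r_k^{1/(2H)}$, where $c$ makes the total time equal to $\pi$. Put $U=0$ on $[\pi,2\pi]$ and extend it periodically. Each turn returns to the origin, so $U$ is $2H$-H\"older.

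Let $W$ be the lift of a stationary Brownian motion on $\R/2\pi\Z$, with $W_0\in[-\pi,\pi)$. Then $X=U(W)$ is reversible and satisfies (H). Take
\[
V(y)x=\big(x_1,\ g(y_1)x_2\big),\qquad g(z)=\sum_{k\ge1}2^{-k\gamma}\cos(2^kz).
\]
The second coordinate of $\psi^h_{0,1}(z,0)$ is $2\pi$-periodic in $z$. Up to a factor of modulus one, its Fourier coefficient at $\xi=2^k$ is $\frac12\xi^{-\gamma}$ times the integral of the form $e^{i\xi x_1}dx_2$ along $(X^h_t)_{0\le t\le1}$.

Let $F_{s,t}$ be the Young integral of this form along $U$ from $W_s$ to $W_t$, minus its integral along the chord from $X_s$ to $X_t$. This family is odd, with $M$ a point. Young's estimate gives $|F_{s,t}|\le C_\xi|W_t-W_s|^{4H}$. By Lemma \ref{LZ}, its sum over the partition of $[0,1]$ with mesh $h=1/N$ is $O(h^{2H-1/2})$ in $L^2$. So the integral along $X^h$ converges to the Young integral along $U$ from $W_0$ to $W_1$.

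The event $\{W_0\in[-\pi,0],\ W_1\in[\pi,2\pi]\}$ has positive probability. On it, this Young integral equals $\sum_lN_lr_l(e^{i\xi r_l}-1)$. Every term has non-positive real part, so the sum has modulus at least $(1-\cos1)N_kr_k$. The Fourier coefficient of the limit at $\xi=2^k$ thus has modulus at least $c'k^{-2}\xi^{-(1+\gamma-1/(2H))}$ for every $k$. But the coefficients of a $C^\nu$ function are $O(\xi^{-\nu})$, and those of a Lipschitz function are $O(\xi^{-1})$.
\end{proof}

The two thresholds for $H$ are attained by fBm, which has reversible increments. For planar fBm with $H\le1/4$, the areas of the dyadic polygonal approximations do not converge in $L^2$ \cite{CQ}. They lie in the second Wiener chaos, so they do not converge in probability either. The area solves an equation of the form (\ref{sde}) with smooth coefficients. By localization, the convergence in Theorem \ref{Flow} therefore fails for some smooth compactly supported $V$. For $H=1/6$, Russo and Viens \cite{RVi} prove that the regularized cubic variation of fBm has no limit in probability. For $f(x)=x^3$ we have $\Phi_f(x,x')=-\frac12(x'-x)^3$, so the integral in Theorem \ref{Ito}(ii) does not exist.

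Finally, the underlying Markov process is essential. Identify $\R^2$ with $\mathbf C$ and let
\[
X_t=\sum_{k\ge0}2^{-kH}\exp\big(2\pi i\,2^k(\Theta+\xi t)\big),
\]
where $\Theta$ is uniform on $[0,1]$ and $\xi$ is an independent symmetric sign. This process is stationary and $H$-H\"older, and its law is invariant under time reversal. Its polygonal interpolation on $[0,1]$ with mesh $2^{-N}$ encloses the signed area
\[
\xi\,2^{N-1}\sum_{k<N}2^{-2kH}\sin(2\pi\,2^{k-N}),
\]
which diverges for every $H\le1/2$. Symmetry of the law alone thus gives no improvement on the deterministic threshold for Wong--Zakai convergence.

\begin{thebibliography}{99}
\bibitem{Ba} I. Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} 31 (2015).
\bibitem{BB} M. T. Barlow, R. F. Bass. Brownian motion and harmonic analysis on Sierpinski carpets. \emph{Canad. J. Math.} 51 (1999).
\bibitem{BHL} R. F. Bass, B. M. Hambly, T. J. Lyons. Extending the Wong--Zakai theorem to reversible Markov processes. \emph{J. Eur. Math. Soc.} 4 (2002), 237--269.
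\bibitem{CC} P. Carmona, L. Coutin. Fractional Brownian motion and the Markov property. \emph{Electron. Commun. Probab.} 3 (1998).
\bibitem{CF} I. Chevyrev, E. Ferrucci. Locality of rough path lifts. arXiv:2606.21049.
\bibitem{CQ} L. Coutin, Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem{DZ} R. C. Dalang, T. Zhang. H\"older continuity of solutions of SPDEs with reflection. \emph{Commun. Math. Stat.} 1 (2013).
\bibitem{D} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2008); arXiv:0710.0772.
\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \emph{J. Stat. Phys.} 55 (1989).
\bibitem{DOP} J.-D. Deuschel, T. Orenshtein, N. Perkowski. Additive functionals as rough paths. \emph{Ann. Probab.} 49 (2021), 1450--1479.
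\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci. Hitchhiker's guide to the fractional Sobolev spaces. \emph{Bull. Sci. Math.} 136 (2012).
\bibitem{ER} M. Errami, F. Russo. $n$-covariation, generalized Dirichlet processes and calculus with respect to finite cubic variation processes. \emph{Stochastic Process. Appl.} 104 (2003).
\bibitem{FV} P. K. Friz, N. B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{GNRV} M. Gradinaru, I. Nourdin, F. Russo, P. Vallois. $m$-order integrals and generalized It\^o's formula; the case of a fractional Brownian motion with any Hurst index. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005).
\bibitem{HL} B. M. Hambly, T. J. Lyons. Stochastic area for Brownian motion on the Sierpinski gasket. \emph{Ann. Probab.} 26 (1998), 132--148.
\bibitem{Ku} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
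\bibitem{L94} T. J. Lyons. Differential equations driven by rough signals (I): an extension of an inequality of L. C. Young. \emph{Math. Res. Lett.} 1 (1994).
\bibitem{L98} T. J. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoam.} 14 (1998).
\bibitem{LZ} T. J. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).
\bibitem{Ma} D. Maharam. Incompressible transformations. \emph{Fund. Math.} 56 (1964).
\bibitem{MM} T. Matsuda, A. Mayorcas. Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion. arXiv:2312.06473.
\bibitem{MP} T. Matsuda, N. Perkowski. An extension of the stochastic sewing lemma and applications to fractional stochastic calculus. arXiv:2206.01686.
\bibitem{NPSS} A. Naor, Y. Peres, O. Schramm, S. Sheffield. Markov chains in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math. J.} 134 (2006).
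\bibitem{RV} F. Russo, P. Vallois. Forward, backward and symmetric stochastic integration. \emph{Probab. Theory Related Fields} 97 (1993).
\bibitem{RVi} F. Russo, F. Viens. Gaussian and non-Gaussian processes of zero power variation. arXiv:0912.0782.
\bibitem{Za} L. Zambotti. A reflected stochastic heat equation as symmetric dynamics with respect to the 3-d Bessel bridge. \emph{J. Funct. Anal.} 180 (2001).
\end{thebibliography}

\end{document}
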